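\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\cc}{\check{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\RV}{\mathrm{RV}}

\begin{document}

\title[A short proof of the SLLN for Betti numbers in the tail]
{A short proof of the functional strong law for Betti numbers in the tail}
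\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong law of large numbers, Betti number, \v{C}ech complex, regular variation, topological crackle.}

\begin{abstract}
We give a short proof of the functional strong laws of Owada and Wei for the Betti numbers of a \v{C}ech complex built on the sample points outside a growing ball. One argument covers regularly varying and exponentially decaying tails, in both the sparse regime and the weak core regime. It treats the dimensions of the cycle space and of the boundary space separately. Both are monotone, and this reduces the problem to one expectation for a Poisson process and Bernstein's inequality. The argument also weakens the growth condition on the scaling sequence and covers a planar case that had been excluded. Two slips in the original formulas are corrected.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

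Noise with a heavy enough tail creates topology of its own. When balls are placed around the points of a large sample, the outliers form components and cycles far from the bulk of the data. This is the \emph{topological crackle} of \cite{ABW}. To fix ideas, draw $n$ points from the density
\begin{equation}\label{e:power}
f(x)=\frac{C}{1+\|x\|^\alpha},\qquad x\in\R^d,\ \alpha>d,
\end{equation}
and count the $k$-cycles formed by the points outside a centered ball of radius $R_n$. Two radii stand out. At $n^{1/\alpha}$, the radius of the \emph{weak core}, the sample has intensity of order one. Beyond $n^{1/(\alpha-d/(k+2))}$, only a bounded number of $k$-cycles is expected. The count has a Poisson limit at the outer radius \cite{OA} and satisfies a functional central limit theorem between the two radii \cite{O18}.

Owada and Wei \cite{OW} proved the corresponding functional strong law of large numbers (SLLN), for regularly varying and for exponentially decaying tails. For each tail they distinguish a sparse regime, $nf(R_n)\to0$, from a weak core regime, $nf(R_n)\to\lambda>0$. Strong laws for the Betti numbers of a whole sample were known earlier \cite{YSA,GTT}. The new difficulty in the tail is that the scaling sequence may be as small as a power of $\log n$.

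Our purpose is to derive all four laws of \cite{OW} from one short argument. The original proof, the only one we know of, sorts the components by size and Betti number and splits each resulting indicator into monotone pieces. In the weak core regime it then needs a second radius parameter and variance estimates. In the sparse regime it needs a comparison with $U$-statistics, the concentration inequalities of \cite{BR} and a de-Poissonization estimate. Twelve lemmas support these steps. We replace them by two observations.

The first is that in $\beta_k=\dim Z_k-\dim B_k$ both terms increase with the complex, and both vanish on complexes with fewer than $k+2$ vertices. By the latter property, neither term is of larger order than $\beta_k$, even in the sparse regime. By the former, simple sandwiches give uniformity in the radius, interpolation between sample sizes and de-Poissonization. The second observation is that the expectation which identifies the limit also shows that large components are exponentially rare. We may therefore discard all components whose size exceeds a small power of the scaling sequence. What remains is a sum of bounded, finitely dependent variables, so Bernstein's inequality applies and no second moment has to be computed.

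The individual tools are familiar. The closest model is the work of Thomas and Owada \cite{TO}, who split the Euler characteristic into two monotone sums and sandwich these along a subsequence. That subsequence technique, which \cite{OW} also uses, is treated in \cite[Chapter 3]{Penrose}. The behavior of cycles and boundaries under inclusion underlies the comparison inequality for Betti numbers in \cite{YSA,Trinh}. Our change of variables and spanning tree bound follow \cite{OA,O18,OW}. De-Poissonization of monotone events is standard for occupancy problems \cite[Chapter 5]{MU}, and so is the splitting of a dependent sum into independent classes \cite{Janson}. No result of \cite{OW} is used.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:main} states the theorems and explains two corrections to the formulas of \cite{OW}. The theorems are proved in Section \ref{sec:proofs}, using three lemmas proved in the Appendix.

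We close by noting that the hypotheses are weaker than those of \cite{OW} in two respects. In the sparse heavy-tailed case a power of $\log\log n$ replaces a power of $\log n$, and in the exponential case $d=2$, $\tau=1$ is allowed at the weak core. We keep the assumption $\lambda<(e\omega_d)^{-1}$, which enters only through Lemma \ref{l:mean}.

\section{Setup}\label{sec:setup}

Fix $d\ge2$, $k\in\{1,\dots,d-1\}$ and a sequence $R_n\to\infty$. Let $X_1,X_2,\dots$ be i.i.d.\ points of $\R^d$ with a spherically symmetric density $f$, and let $\X_n=\{X_1,\dots,X_n\}$. We write $f(r)$ for the value of $f$ at distance $r$ from the origin. Balls $B(x,r)$ are open, and $\B(\Y;t)=\bigcup_{y\in\Y}B(y,t)$. The unit ball has volume $\omega_d$, and the unit sphere $S^{d-1}$ has surface measure $d\theta$, of total mass $s_{d-1}$.

\begin{definition}
For a finite set $\Y\subset\R^d$ and $t\ge0$, the \emph{\v{C}ech complex} $\cc(\Y,t)$ has vertex set $\Y$. Two or more vertices span a simplex when the balls of radius $t/2$ around them have a common point.
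\end{definition}

Thus two points are adjacent exactly when their distance is less than $t$. Homology is taken over a fixed field. The process of interest is
\begin{equation}\label{e:beta}
\beta_{k,n}(t)=\beta_k\big(\cc(\X_n\setminus B(0,R_n),t)\big),\qquad 0\le t\le1.
\end{equation}
The proofs in \cite{OW} work with a slightly different quantity, the right-hand side of \cite[(2.7)]{OW}:
\begin{equation}\label{e:betastar}
\beta^*_{k,n}(t)=\sum_{\Y}\beta_k\big(\cc(\Y,t)\big),
\end{equation}
where $\Y$ runs over the vertex sets of those components of $\cc(\X_n,t)$ that have no vertex in $B(0,R_n)$. The two are identified there, but a component of the complex in \eqref{e:beta} that is adjacent to a sample point inside the ball is missing from \eqref{e:betastar}. We prove the SLLN for both.

To describe the limits, put
\[
h_t(\Y)=\beta_k\big(\cc(\Y,t)\big)\,\one\{\cc(\Y,t)\text{ is connected}\}.
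\]
For $|\Y|=i$ this is $\sum_{j\ge1}j\,h_t^{(i,j)}(\Y)$ in the notation of \cite{OW}; for $i=k+2$ only $j=1$ occurs. We write $\by=(y_1,\dots,y_{i-1})\in(\R^d)^{i-1}$ and $y_0=0$.

\section{Functional strong law of large numbers}\label{sec:main}

Let $\RV_\gamma$ be the class of functions regularly varying at infinity with exponent $\gamma$. All limits below are finite and continuous in $t$, and convergence is uniform on $[0,1]$. In particular it holds in $D[0,1]$, after passing to right-continuous versions.

\subsection{Regularly varying tail case}

Assume that $f\in\RV_{-\alpha}$ with $\alpha>d$. Let $\rho_n=n^{k+2}R_n^df(R_n)^{k+2}$ and, for $i\ge k+2$,
\begin{equation}\label{e:mu}
\mu_k^{(i)}(t;\lambda)=s_{d-1}\int_1^\infty\rho^{d-1-\alpha i}\int_{(\R^d)^{i-1}}h_t(0,\by)\,
e^{-\lambda\rho^{-\alpha}\vol(\B(\{0,\by\};t))}\,d\by\,d\rho.
\end{equation}

\begin{theorem}\label{t:heavy}
The following hold almost surely, uniformly in $t\in[0,1]$, and also with $\beta^*_{k,n}$ in place of $\beta_{k,n}$.

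\noindent$(i)$ If $(R_n)$ is regularly varying with a positive exponent, $nf(R_n)\to0$, and $\rho_n/(\log\log n)^{d+k+2}\to\infty$, then
\[
\frac{\beta_{k,n}(t)}{\rho_n}\to\frac{\mu_k^{(k+2)}(t;0)}{(k+2)!}.
\]
$(ii)$ If $nf(R_n)\to\lambda\in\big(0,(e\omega_d)^{-1}\big)$, then
\[
\frac{\beta_{k,n}(t)}{R_n^d}\to\mu_k(t;\lambda):=\sum_{i\ge k+2}\frac{\lambda^i}{i!}\,\mu_k^{(i)}(t;\lambda).
\]
\end{theorem}

This contains \cite[Theorem 3.1]{OW}, whose first part assumes $\rho_n=\Omega((\log n)^\eta)$ for some $\eta>0$, subject to the following correction.

\begin{remark}
The volume in \eqref{e:mu} equals $t^d\vol(\B(\{0,\by/t\};1))$. In \cite[(3.2)]{OW} it appears with $\by$ in place of $\by/t$, although the calculation in \cite[Lemma 5.5]{OW} starts from the same region as ours. This is immaterial if $t=1$ or $\lambda=0$, but not in general. Indeed, substitute $\by=t\by'$ and note that $\vol(\B(\{0,t\by'\};1))\to\omega_d<\vol(\B(\{0,\by'\};1))$ as $t\downarrow0$. The printed series therefore exceeds $\mu_k(t;\lambda)$ by a quantity of order $t^{d(k+2)}$.
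\end{remark}

\begin{example}
For the density \eqref{e:power}, take $R_n=(\log\log n)^{-\zeta}\,n^{1/(\alpha-d/(k+2))}$. Then $\rho_n\sim C^{k+2}(\log\log n)^{\zeta(\alpha(k+2)-d)}$. Part $(i)$ applies once this exponent exceeds $d+k+2$, although $\rho_n$ grows more slowly than every power of $\log n$.
\end{example}

\subsection{Exponentially decaying tail case}

Now let $f(x)=Ce^{-\psi(\|x\|)}$, where $\psi\in\RV_\tau$ for some $\tau\in(0,1]$. As in \cite{OW}, assume that $\psi$ is twice differentiable and that $\psi'$ is positive and eventually non-increasing. Then $a:=1/\psi'$ belongs to $\RV_{1-\tau}$ \cite[Proposition 2.5]{Resnick} and has a limit $c\in(0,\infty]$ at infinity. Let $\eta_n=n^{k+2}a(R_n)R_n^{d-1}f(R_n)^{k+2}$. For $\rho>0$ and $\theta\in S^{d-1}$, define, with $1/\infty=0$,
\[
p^*(z)=e^{-\rho-\langle\theta,z\rangle/c},\qquad
p(z)=p^*(z)\,\one\{\rho+\langle\theta,z\rangle/c\ge0\}.
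\]
For $i\ge k+2$, set
\[
\xi_k^{(i)}(t;\lambda)=\int_{S^{d-1}}\!\int_0^\infty\!\!\int_{(\R^d)^{i-1}}\!h_t(0,\by)\prod_{\ell=0}^{i-1}p(y_\ell)\,
\exp\Big\{-\lambda\int_{\B(\{0,\by\};t)}p\Big\}\,d\by\,d\rho\,d\theta,
\]
and define $\xi_k^{*(i)}(t;\lambda)$ by changing $p$ to $p^*$ inside the exponential only.

\begin{theorem}\label{t:exp}
The following hold almost surely, uniformly in $t\in[0,1]$, and also with $\beta^*_{k,n}$ and $\xi_k^{*(i)}$ in place of $\beta_{k,n}$ and $\xi_k^{(i)}$.

\noindent$(i)$ If $R_n=\psi^{-1}(\log n+b\log\log n)$ with $0<b<\frac{d-\tau}{\tau(k+2)}$, then
\[
\frac{\beta_{k,n}(t)}{\eta_n}\to\frac{\xi_k^{(k+2)}(t;0)}{(k+2)!}.
\]
$(ii)$ If $nf(R_n)\to\lambda\in\big(0,(e\omega_d)^{-1}\big)$, then
\[
\frac{\beta_{k,n}(t)}{a(R_n)R_n^{d-1}}\to\sum_{i\ge k+2}\frac{\lambda^i}{i!}\,\xi_k^{(i)}(t;\lambda).
\]
\end{theorem}

\begin{remark}
The limits in \cite[Theorem 3.4]{OW} are the starred ones. They equal the unstarred ones if $\lambda=0$ or $c=\infty$, and so whenever $\tau<1$. If $c<\infty$ and $\lambda,t>0$, then $p<p^*$ on a half-space that meets $B(0,t)$ for small $\rho$, and the unstarred limit is strictly larger. In that case the limit stated in \cite{OW} is correct for \eqref{e:betastar} but not for \eqref{e:beta}.
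\end{remark}

\begin{example}
Let $d=2$, $f(x)=e^{-\|x\|}/(2\pi)$ and $R_n=\log\big(n/(2\pi\lambda)\big)$ with $0<\lambda<(e\pi)^{-1}$. By part $(ii)$, $\beta_{1,n}(t)/\log n$ converges uniformly, almost surely. This is the case $d=2$, $\tau=1$ left out in \cite{OW}.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $\varphi_t(\Y)$ denote either $\dim Z_k$ or $\dim B_k$, the dimension of the space of $k$-cycles or of $k$-boundaries of $\cc(\Y,t)$. Both choices are translation invariant and have the following properties.
\begin{itemize}
\item[(P1)] $\varphi_t(\Y)$ is non-decreasing in $\Y$ and in $t$.
\item[(P2)] $\varphi_t(\Y)$ is the sum of its values on the components of $\cc(\Y,t)$.
\item[(P3)] $\varphi_t(\Y)\le|\Y|^{k+1}$, and $\varphi_t(\Y)=0$ if $|\Y|\le k+1$.
\end{itemize}
Indeed, cycles and boundaries of a subcomplex remain so in the larger complex, and the chain complex is the direct sum of those of the components. Also, $\dim B_k\le\dim Z_k$ is at most the number of $k$-simplices, and a single $k$-simplex is not a cycle.

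Given a finite set $\X$, split $\X\setminus B(0,r)$ into the set $\mathcal U$ of points joined by a path in $\cc(\X,t)$ to a point of $\X\cap B(0,r)$, and the set $\mathcal V$ of remaining points. Define
\[
F_t(\X,r)=\varphi_t\big(\X\setminus B(0,r)\big),\qquad
F^*_t(\X,r)=\varphi_t(\mathcal V),\qquad
G_t(\X,r)=\varphi_t(\mathcal U).
\]
No edge joins $\mathcal U$ to $\mathcal V$, so $F=F^*+G$ by (P2). The set $\mathcal U$ grows with $\X$ and $t$, and $\mathcal V$ shrinks as $r$ grows. Hence, by (P1),
\begin{align}
&F\text{ and }G\text{ are non-decreasing in $\X$ and in $t$},\label{e:mono1}\\
&F\text{ and }F^*\text{ are non-increasing in $r$}.\label{e:mono2}
\end{align}
The difference of $F_t(\X_n,R_n)$ for the two choices of $\varphi$ is $\beta_{k,n}(t)$, and that of $F_t^*(\X_n,R_n)$ is $\beta^*_{k,n}(t)$.

To handle both tails at once, we use the notation
\[
\begin{array}{lllll}
\text{regularly varying case:}& a(r)=r,& c=\infty,&\kappa=1,& w(s)=(1+s)^{-\alpha};\\[2pt]
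\text{exponential case:}& a(r)=1/\psi'(r),& c=\lim a,&\kappa=0,& w(s)=e^{-s}.
\end{array}
\]
In both cases $a(r)/r\to\kappa$. Put $p^*(z)=w(\rho+\langle\theta,z\rangle/c)$ and $p(z)=p^*(z)\one\{\rho+\langle\theta,z\rangle/c\ge0\}$, and let
\[
\sigma(m,r)=\big(mf(r)\big)^{k+2}a(r)r^{d-1},\qquad\sigma_n=\sigma(n,R_n).
\]
Thus $\sigma_n$ is $\rho_n$ or $\eta_n$. Write $\widehat\varphi_t(\Y)=\varphi_t(\Y)\one\{\cc(\Y,t)\text{ is connected}\}$. For $i\ge k+2$ and $\lambda\ge0$, define, with $0^0=1$,
\begin{equation}\label{e:Lambda}
\Lambda_i(t)=\frac{\lambda^{i-k-2}}{i!}\int(1+\kappa\rho)^{d-1}\,\widehat\varphi_t(0,\by)\prod_{\ell=0}^{i-1}p(y_\ell)\,
\exp\Big\{-\lambda\int_{\B(\{0,\by\};t)}p\Big\}\,d\by\,d\rho\,d\theta,
\end{equation}
the integral being over $(\R^d)^{i-1}\times(0,\infty)\times S^{d-1}$. Define $\Lambda_i^*$ with $p^*$ inside the exponential, and let $\Lambda=\sum_i\Lambda_i$ and $\Lambda^*=\sum_i\Lambda_i^*$.

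We use two standard facts about $u\in\RV_\gamma$ \cite[Propositions 2.4 and 2.6]{Resnick}. The \emph{uniform convergence theorem} says that $u(rs)/u(r)\to s^\gamma$ locally uniformly in $s>0$. \emph{Potter's bounds} say that, for each $\delta>0$ and all large $r$,
\[
(1-\delta)s^{\gamma-\delta}\le u(rs)/u(r)\le(1+\delta)s^{\gamma+\delta}\qquad\text{for all }s\ge1.
\]
If $\gamma\ne0$, it follows that for $r,r'\to\infty$ we have $u(r')/u(r)\to1$ if and only if $r'/r\to1$.

Finally, $\Poi_m=\X_N$, where $N$ is Poisson with mean $m$ and independent of $(X_i)$. This is a Poisson process of intensity $mf$.

\subsection{A strong law for cycles and for boundaries}

\begin{proposition}\label{p:main}
For either tail and either choice of $\varphi$, assume that
\begin{itemize}
\item[(A1)] $nf(R_n)\to\lambda\in\big[0,(e\omega_d)^{-1}\big)$;
\item[(A2)] $f(R_m)/f(R_n)\to1$ whenever $m,n\to\infty$ and $m/n\to1$;
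\item[(A3)] $\sigma_n/(\log\log n)^{d+k+2}\to\infty$.
\end{itemize}
Then almost surely, uniformly in $t\in[0,1]$,
\[
F_t(\X_n,R_n)/\sigma_n\to\Lambda(t),\qquad F^*_t(\X_n,R_n)/\sigma_n\to\Lambda^*(t).
\]
\end{proposition}

\begin{proof}
Let $n_j=\lceil e^{\sqrt j}\rceil$ and $I_j=\{n_j,\dots,n_{j+1}\}$, so that $n_{j+1}/n_j\to1$ and $\log\log n_j\sim\frac12\log j$. Let $r_j^-$ and $r_j^+$ be the minimum and maximum of $R_n$ over $I_j$. By (A2), $f(R_n)/f(R_{n_j})\to1$ uniformly in $n\in I_j$. Since $f\in\RV_{-\alpha}$ or $\psi\in\RV_\tau$, the same is true of $R_n/R_{n_j}$, and then of $a(R_n)/a(R_{n_j})$. Consequently
\begin{equation}\label{e:block}
mf(R_n)\to\lambda\quad\text{and}\quad\sigma(m,R_n)/\sigma_{n_j}\to1,\qquad\text{uniformly in }m,n\in I_j.
\end{equation}

Let $(H,L)$ be $(F,\Lambda)$ or $(G,\Lambda-\Lambda^*)$. Let $(m,r)$ run through one of the four sequences $(n_j,r_j^\pm)$, $(n_{j+1},r_j^\pm)$, and write $\sigma=\sigma(m,r)$. For large $m$, the events $\{\Poi_m\supset\X_m\}=\{N\ge m\}$ and $\{\Poi_m\subset\X_m\}=\{N\le m\}$ each have probability at least $1/3$, by the central limit theorem. They are independent of $\X_m$. Using \eqref{e:mono1} on the first event for the upper tail and on the second for the lower tail, we get, for $t\in(0,1]$ and $\epsilon>0$,
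\[
\P\big(|H_t(\X_m,r)/\sigma-L(t)|>\epsilon\big)\le3\,\P\big(|H_t(\Poi_m,r)/\sigma-L(t)|>\epsilon\big).
\]
By \eqref{e:block} and Lemma \ref{l:conc}, the right side is eventually at most $6\exp\{-\delta\sigma^{1/(d+k+2)}\}$ for some $\delta>0$. This is summable in $j$, because $\sigma^{1/(d+k+2)}/\log j\to\infty$ by (A3). So, almost surely, $H_t(\X_m,r)/\sigma\to L(t)$ for all rational $t\in[0,1]$; at $t=0$ both sides vanish. The left side is non-decreasing in $t$, and $L$ is continuous by Lemma \ref{l:mean}. The convergence is therefore uniform on $[0,1]$.

For $n\in I_j$ we have $\X_{n_j}\subset\X_n\subset\X_{n_{j+1}}$. Hence \eqref{e:mono1} and \eqref{e:block} give
\[
\max_{n\in I_j}\sup_{0\le t\le1}\big|H_t(\X_n,r_j^\pm)/\sigma_n-L(t)\big|\to0\quad\text{a.s.}
\]
By subtraction, this also holds for $(H,L)=(F^*,\Lambda^*)$. Finally, $r_j^-\le R_n\le r_j^+$, so \eqref{e:mono2} allows us to replace $r_j^\pm$ by $R_n$ for both $F$ and $F^*$.
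\end{proof}

\subsection{Proof of Theorem \ref{t:heavy}}

In part $(i)$, (A1) with $\lambda=0$ and (A3) are assumed, and (A2) follows from the uniform convergence theorem for $(R_n)$ and for $f$. In part $(ii)$, $f(R_n)\sim\lambda/n$. This gives (A1) and (A2), and also (A3), since $\sigma_n\sim\lambda^{k+2}R_n^d=n^{d/\alpha+o(1)}$.

Apply Proposition \ref{p:main} to both choices of $\varphi$ and subtract, which replaces $\widehat\varphi_t$ by $h_t$ in \eqref{e:Lambda}. Here $p=p^*=(1+\rho)^{-\alpha}$. With $1+\rho$ as the variable of integration, the $i$th term of either limit becomes $\lambda^{i-k-2}\mu_k^{(i)}(t;\lambda)/i!$. In part $(i)$ only $i=k+2$ survives. In part $(ii)$, multiply by $\sigma_n/R_n^d\to\lambda^{k+2}$.\qed

\subsection{Proof of Theorem \ref{t:exp}}

Put $b=0$ in part $(ii)$. In both parts $f(R_n)$ is asymptotic to a positive multiple of $n^{-1}(\log n)^{-b}$, and (A1) and (A2) hold. Moreover $\psi(R_n)\sim\log n$, so $R_n=(\log n)^{1/\tau+o(1)}$ and
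\[
\sigma_n=(\log n)^{(d-\tau)/\tau-b(k+2)+o(1)}.
\]
The exponent has a positive limit, so (A3) holds. Subtracting as before gives limits with $i$th terms $\lambda^{i-k-2}\xi_k^{(i)}(t;\lambda)/i!$ and $\lambda^{i-k-2}\xi_k^{*(i)}(t;\lambda)/i!$. In part $(i)$ only $i=k+2$ survives. In part $(ii)$, multiply by $(nf(R_n))^{k+2}\to\lambda^{k+2}$.\qed

\section{Appendix}

\subsection{The density near a large sphere}

\begin{lemma}\label{l:tail}
$(i)$ Fix $\rho>0$ and $\theta\in S^{d-1}$, and let $x=(r+a(r)\rho)\theta$. As $r\to\infty$, uniformly for $z$ in bounded sets,
\[
\frac{\|x+z\|-r}{a(r)}\to\rho+\frac{\langle\theta,z\rangle}{c},\qquad\frac{f(x+z)}{f(r)}\to p^*(z).
\]
$(ii)$ We have $\sup_{s\ge r}f(s)/f(r)\to1$. There is an integrable function $g$ on $(0,\infty)$ such that, for all large $r$ and all $\rho>0$,
\[
(1+\rho)^{d-1}f\big(r+a(r)\rho\big)/f(r)\le g(\rho).
\]
\end{lemma}

\begin{proof}
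The first limit holds because $\|x+z\|=\|x\|+\langle\theta,z\rangle+O(1/r)$. The second follows from it once we know that $f(r+a(r)s)/f(r)\to w(s)$ locally uniformly in $s$. In the regularly varying case, where only $s>0$ is needed, this is the uniform convergence theorem, and $(ii)$ follows from Potter's bounds and $\alpha>d$.

In the exponential case $f$ is decreasing, and the mean value theorem gives
\[
\frac{f(r+a(r)s)}{f(r)}=\exp\Big\{-\frac{s\,a(r)}{a(r+a(r)s')}\Big\}
\]
for some $s'$ between $0$ and $s$. Since $a(r)/r\to0$, the uniform convergence theorem for $a$ shows that this tends to $e^{-s}$, locally uniformly on $\R$. For $s=\rho>0$ and large $r$, Potter's bounds give $a(r+a(r)s')\le2(1+\rho)^{1-\tau/2}a(r)$. So we may take $g(\rho)=(1+\rho)^{d-1}\exp\{-\frac12\rho(1+\rho)^{\tau/2-1}\}$.
\end{proof}

\subsection{Expectation and concentration for the Poisson process}

In this subsection $(m,r)$ runs through any sequence in $\N\times(0,\infty)$ such that
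\[
r\to\infty,\qquad mf(r)\to\lambda\in\big[0,(e\omega_d)^{-1}\big),\qquad\sigma:=\sigma(m,r)\to\infty.
\]
Fix $t\in[0,1]$. Let $F^{(i)}$ and $F^{*(i)}$ be the contributions of the components with exactly $i$ points to $F_t(\Poi_m,r)$ and $F^*_t(\Poi_m,r)$. They vanish for $i\le k+1$ by (P3). The letter $K$ denotes positive constants that do not depend on $i$, $m$ or $r$.

\begin{lemma}\label{l:mean}
For each $i\ge k+2$, $\E F^{(i)}/\sigma\to\Lambda_i(t)$ and $\E F^{*(i)}/\sigma\to\Lambda_i^*(t)$. There is $q<1$ such that, eventually,
\begin{equation}\label{e:geom}
\E F^{*(i)}\le\E F^{(i)}\le K\sigma q^i\qquad\text{for all }i.
\end{equation}
The functions $\Lambda$ and $\Lambda^*$ are finite and continuous on $[0,1]$.
\end{lemma}

\begin{proof}
Let $f_r(x)=f(x)\one\{\|x\|\ge r\}$. A connected set $\Y\subset\Poi_m\setminus B(0,r)$ is a component of $\cc(\Poi_m\setminus B(0,r),t)$ exactly when $\B(\Y;t)\setminus B(0,r)$ contains no other point of $\Poi_m$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} therefore gives
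\[
\E F^{(i)}=\frac{m^i}{i!}\int_{(\R^d)^i}\widehat\varphi_t(\bx)\prod_{\ell=0}^{i-1}f_r(x_\ell)\,
\exp\Big\{-m\int_{\B(\bx;t)}f_r\Big\}\,d\bx.
\]
For $F^{*(i)}$ all of $\B(\Y;t)$ must be free of other points, so $f$ replaces $f_r$ in the exponential. Substitute $x_\ell=x+y_\ell$ with $x=(r+a(r)\rho)\theta$, and put $p_r(z)=f_r(x+z)/f(r)$. Then
\begin{multline}\label{e:mean}
\frac{\E F^{(i)}}{\sigma}=\frac{(mf(r))^{i-k-2}}{i!}\int\Big(1+\frac{a(r)}{r}\rho\Big)^{d-1}\widehat\varphi_t(0,\by)\prod_{\ell=0}^{i-1}p_r(y_\ell)\\
\times\exp\Big\{-mf(r)\int_{\B(\{0,\by\};t)}p_r\Big\}\,d\by\,d\rho\,d\theta.
\end{multline}
By Lemma \ref{l:tail}$(i)$, $p_r\to p$ off a hyperplane and $f(x+\cdot)/f(r)\to p^*$, both boundedly on bounded sets. So the integrand converges almost everywhere to that of \eqref{e:Lambda}, and likewise in the starred case.

Choose $\delta>0$ with $q_0:=e\omega_d(\lambda+\delta)(1+\delta)<1$. Eventually $mf(r)\le\lambda+\delta$, $a(r)\le r$ and $p_r\le1+\delta$. By (P3) and Lemma \ref{l:tail}$(ii)$, the integrand in \eqref{e:mean} and its starred version are then at most
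\begin{equation}\label{e:dom}
g(\rho)\,(1+\delta)^{i-1}\,i^{k+1}\,\one\{\cc(\{0,\by\},1)\text{ is connected}\}.
\end{equation}
There are $i^{i-2}$ trees on $i$ labeled vertices. For each of them, the set of $\by$ for which all its edges are shorter than $1$ has volume $\omega_d^{i-1}$. So the indicator has integral at most $i^{i-2}\omega_d^{i-1}$. As $i!\ge(i/e)^i$, the quantity \eqref{e:mean} is at most $Ki^{k-1}q_0^i\le Kq^i$ for any fixed $q\in(q_0,1)$. This proves \eqref{e:geom}, and dominated convergence gives the two limits.

The bound \eqref{e:dom} does not depend on $t$ and passes to the limit. Hence the series $\Lambda$ and $\Lambda^*$ converge uniformly. For their continuity at $t_0\in[0,1]$, it suffices that $\cc(\{0,\by\},t)$ be constant for $t$ near $t_0$, for almost every $\by$. A given set of two or more vertices becomes a simplex when $t$ passes $T(\by)$, the diameter of its smallest enclosing ball. The set $\{T=t_0\}$ is null. Indeed, if $t_0>0$ it meets each ray from the origin at most once, because $T$ is homogeneous, and if $t_0=0$ it forces two points to coincide.
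\end{proof}

The last lemma uses Bernstein's inequality \cite[Chapter 2]{BLM} in the following form. If $Y$ is a finite or countable sum of independent variables with values in $[0,A]$ and $\E Y\le v$, then the variance of $Y$ is at most $Av$, and
\begin{equation}\label{e:bern}
\P(|Y-\E Y|>u)\le2\exp\Big\{-\frac{u^2}{2A(v+u)}\Big\},\qquad u>0.
\end{equation}

\begin{lemma}\label{l:conc}
For $t\in(0,1]$ and $\epsilon>0$ there is $\delta>0$ such that, eventually,
\[
\P\big(|F_t(\Poi_m,r)/\sigma-\Lambda(t)|>\epsilon\big)\le\exp\big\{-\delta\sigma^{1/(d+k+2)}\big\}.
\]
The same holds for $F^*$ and $\Lambda^*$.
\end{lemma}

\begin{proof}
The argument applies word for word to both functionals. Let $M=\lceil\sigma^{1/(d+k+2)}\rceil$ and $S=\sum_{i\le M}F^{(i)}$. By Lemma \ref{l:mean}, $\E S/\sigma\to\Lambda(t)$. Since $F_t(\Poi_m,r)-S$ is a non-negative integer, \eqref{e:geom} gives
\begin{equation}\label{e:trunc}
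\P\big(F_t(\Poi_m,r)\ne S\big)\le\sum_{i>M}\E F^{(i)}\le K\sigma q^M\le KM^{d+k+2}q^M.
\end{equation}

Tile $\R^d$ by the cubes $Q=M(z+[0,1)^d)$, $z\in\mathbb Z^d$. Call the lexicographically first point of a component its anchor. Write $S=\sum_QS_Q$, where $S_Q$ collects the components anchored in $Q$. Distinct anchors are at least $t$ apart, so $Q$ contains at most $KM^d$ of them, with $K$ depending on $t$. By (P3),
\[
0\le S_Q\le A:=KM^{d+k+1}.
\]
If $\Y$ is connected and has at most $M$ points, then $\B(\Y;t)$ lies within distance $M$ of its anchor. Thus $S_Q$ depends only on the points of $\Poi_m$ in $Q$ and the cubes touching it. Sort the cubes into $3^d$ classes according to $z$ modulo $3$. Within a class these neighborhoods are disjoint, so the $S_Q$ are independent. Apply \eqref{e:bern} to each class, with $v=K\sigma$ and $u=3^{-d}\epsilon\sigma/2$. Since $\sigma\ge(M/2)^{d+k+2}$ eventually, we obtain
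\[
\P\big(|S-\E S|>\epsilon\sigma/2\big)\le2\cdot3^d\exp\Big\{-\frac{\sigma}{KM^{d+k+1}}\Big\}\le2\cdot3^d\,e^{-M/K}.
\]
Together with \eqref{e:trunc} and $\E S/\sigma\to\Lambda(t)$, this proves the lemma.
\end{proof}

\end{document}
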